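# The Duration of a Joint Adiabatic Measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adiabatic measurement reads the expectation values of non-commuting observables from a single system held in an energy eigenstate. This paper finds how long it must take when the Hamiltonian is unknown and cannot be reversed. For $M$ bounded observables, precision $\delta$ and gap $\Delta$, the least worst-case duration is $\Delta^{-1}\min\{M/\delta,\ \sqrt M/\delta+1/\delta^2\}$, up to logarithms of $M$, $1/\delta$ and the dimension. Unentangled pointers and a classical treatment of their readings attain it, and no apparatus does better.

---

Unruh [1], building on Aharonov, Anandan and Vaidman [2], showed that pointers coupled slowly to a system with well separated levels record the expectation values of several observables at once, whether or not these commute. His calculation is of first order in the coupling. It leaves open how slow the measurement must be, and whether measuring the observables together saves any time.

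The fastest method now known for this task runs the system's Hamiltonian backwards as well as forwards, under the control of a quantum computer. A pointer can do neither. I will show that for many observables pointers are nevertheless just as fast, up to logarithms, and I will find what is lost in all the remaining cases. The main new step is a way of removing the disturbance which the pointers cause one another, using only their readings.

## I. Duration, Precision and Number

Consider a system of dimension $d\ge2$ with an unknown Hamiltonian $H_0$. We have one copy of it, in an eigenstate $\psi$ whose eigenvalue is simple and at least $\Delta$ from the rest of the spectrum. No bound on $\|H_0\|$ is assumed. We know $\Delta$ and Hermitian operators $A_1,\dots,A_M$ with $\|A_i\|\le1$, and we want every $a_i=\langle\psi|A_i|\psi\rangle$ to within $\delta$. The apparatus of [1] is described by

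$$H=H_0+\sum_i\epsilon_i(t)A_iP_i, \tag{1}$$

where the $P_i$ are the momenta of pointers with no dynamics of their own, and $\hbar=1$.

The difficulty appears at second order. Take $\epsilon_i=1/\tau$ for a time $\tau$. Pointer $i$ moves by $a_i-2\sum_j\chi_{ij}p_j/\tau$, where $\chi$ is an unknown susceptibility whose entries can all be $1/\Delta$. For Gaussian pointers of width $s$ the squared error is then $s^2+M/(s\Delta\tau)^2$. At this order the raw readings need $\Delta\tau\sim\sqrt M/\delta^2$, whatever the width.

Diósi [3] has treated the joint measurement at infinite duration, and Schlosshauer [4] the disturbance caused by switching. For one observable, Farhi et al. [5] and Chen and King [6] obtain a time of order $1/(\Delta\delta)$, up to logarithms. For many observables the best result is that of Wada and Yoshioka [7], who use gradient estimation [8]. For one copy of a ground state they obtain, up to logarithms which include a dimensional one, the time $\Gamma/(\Delta\delta)$, where

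$$\Gamma=\Big\|\sum_iA_i^2\Big\|^{1/2}\le\sqrt M .$$

Both [6] and [7] assume controlled access to $e^{-iH_0t}$ and to $e^{+iH_0t}$. This assumption can matter a great deal. Without the inverse, amplitude estimation and Hamiltonian testing in large dimension fall back from $1/\delta$ to $1/\delta^2$ [9,10].

Put $D=\ln 2d$. Throughout, $C$ and $c$ are positive absolute constants. I will prove two statements.

**(A)** *Let $0<\delta,\eta\le\frac12$. There is a sequence of measurements of the form (1), with unentangled Gaussian or two-state pointers, whose total duration is at most*

$$\frac C\Delta\,\min\Big\{\frac M\delta,\ \frac{\Gamma\sqrt D}{\delta}+\frac D{\delta^2}\Big\}\,\ln^8\frac{MD}{\delta\eta}. \tag{2}$$

*With probability at least $1-\eta$, it gives every $a_i$ to within $\delta$ and a subsequent test would find the system still in $\psi$.*

**(B)** *For every $M\ge1$ and $0<\delta\le\frac1{18}$ there are observables in a dimension $d\le2M/\delta^2$ with the following property. Any apparatus which cannot reverse $H_0$, and which for each admissible $H_0$ gives every $a_i$ to within $\delta$ with probability at least $2/3$, needs a time*

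$$T\ \ge\ \frac c\Delta\,\min\Big\{\frac M\delta,\ \frac{\sqrt M}{\delta}+\frac1{\delta^2}\Big\}. \tag{3}$$

*This holds even if $\psi$ is promised to be the ground state and may be destroyed.*

The lower bound $c\sqrt M/(\Delta\delta)$ will be proved with reversal allowed. Together with [7], this gives the following worst-case values of $\Delta T$ for ground states, up to logarithms.

| Number of observables | Without reversal | With reversal |
|---|---|---|
| $M\le1/\delta$ | $M/\delta$ | $\sqrt M/\delta$ |
| $1/\delta\le M\le1/\delta^2$ | $1/\delta^2$ | $\sqrt M/\delta$ |
| $M\ge1/\delta^2$ | $\sqrt M/\delta$ | $\sqrt M/\delta$ |

From now on the units are such that $\Delta=1$.

## II. Pulses, Pointers and Readings

This section proves (A). Take $H_0\psi=0$, which changes only an overall phase. Let $\ell$ be the least multiple of 4 above $C_0\ln(MD/\delta\eta)$, where $C_0$ is a large constant chosen last.

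Call a quantity *negligible* if it is at most $C(MD/\delta)^Ce^{-c\ell}$, with constants independent of $C_0$. All durations and numbers of pulses below are bounded by a fixed polynomial in $\ell$ and $MD/\delta$. A negligible quantity therefore stays negligible when multiplied by one of them, or when its square root is taken. The choice of $C_0$ makes the sum of all such errors less than $\eta$.

I begin with a static perturbation $F$, which may be any complex matrix with $\|F\|\le1/16$. Let $Q=1-|\psi\rangle\langle\psi|$, and let $G$ be the inverse of $H_0$ on the range of $Q$, so that $\|G\|\le1$. For $u\perp\psi$ set

$$N_F(u)=QF(\psi+u)-\langle\psi|F|\psi+u\rangle\,u .$$

On the ball $\|u\|\le\frac12$ we have

$$\|N_F(u)\|\le2\|F\|,\qquad \|N_F(u)-N_F(u')\|\le3\|F\|\,\|u-u'\|. \tag{4}$$

Thus $u\mapsto-GN_F(u)$ is a contraction of that ball. Its fixed point $u(F)$ has norm at most $2\|F\|$. It is holomorphic in $F$, being a uniform limit of polynomials. The fixed point equation says that $\psi+u(F)$ is an eigenvector of $H_0+F$ with eigenvalue

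$$E(F)=\langle F\rangle+\langle\psi|F|u(F)\rangle,\qquad |E(F)|\le\tfrac18, \tag{5}$$

where $\langle F\rangle=\langle\psi|F|\psi\rangle$.

Now switch the perturbation on and off. Let $g$ be the indicator function of $[0,\tau]$ convolved with a Gaussian of standard deviation $\ell$. A *pulse* of area $\tau$ is the evolution under $H_0+g(t)F$ for $-\ell^2\le t\le\tau+\ell^2$.

*If $F$ is Hermitian and $\|F\|\le1/32$, a pulse takes $\psi$ to a state $\Psi$ for which $\|Q\Psi\|$ is negligible and*

$$\|\Psi-e^{-i\tau E(F)}\psi\|\le C\ell^2\|F\|^2+\text{negligible}. \tag{6}$$

The proof is an iteration of the kind familiar from exponential adiabatic estimates [12]. The function $g$ is entire, and for $|\mathrm{Im}\,t|\le\ell$ it satisfies

$$|g(t)|\le2g(\mathrm{Re}\,t),\qquad |1-g(t)|\le2\big(1-g(\mathrm{Re}\,t)\big).$$

Define entire functions by

$$u_0=0,\qquad u_{k+1}=G\big(i\dot u_k-N_{gF}(u_k)\big).$$

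Fix a real $t_0$. For $k\le n=\ell/4$ let $B_k$ be the closed disc about $t_0$ of radius $\ell-4k$, and put $\varepsilon=\|F\|\sup_{B_0}|g|\le1/16$. By induction,

$$\|u_{k+1}-u_k\|\le2\varepsilon\,2^{-k},\qquad\|u_{k+1}\|\le4\varepsilon\qquad\text{on }B_k. \tag{7}$$

Indeed, in passing to the next disc, Cauchy's estimate for the derivative contributes a factor $1/4$, and (4) contributes $3/16$. Their sum is less than $1/2$.

Write $u=u_n$. The residual

$$R=i\dot u-H_0u-N_{gF}(u)=i(\dot u_n-\dot u_{n-1})-N_{gF}(u_n)+N_{gF}(u_{n-1})$$

has norm at most $2^{-n}$ at every real time, by the same estimate. Let $\alpha$ solve $i\dot\alpha=g\langle\psi|F|\psi+u\rangle\alpha$, with initial value 1. Then $\tilde\Psi=\alpha(\psi+u)$ satisfies

$$i\partial_t\tilde\Psi-(H_0+gF)\tilde\Psi=\alpha R,\qquad|\alpha|\le\|\tilde\Psi\| .$$

At the two ends of the pulse $\varepsilon\le e^{-(\ell-1)^2/2}$, so $u$ is negligible there. Duhamel's formula and Gronwall's inequality show that the true final state differs negligibly from $\alpha\psi$.

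It remains to find $\alpha$. For $\ell^2\le t_0\le\tau-\ell^2$, the function $g-1$ is negligible on $B_0$. Subtracting the fixed point equation from the iteration gives

$$\sup_{B_{k+1}}\|u_{k+1}-u(F)\|\le\tfrac12\sup_{B_k}\|u_k-u(F)\|+\sup_{B_0}|g-1| ,$$

so $u-u(F)$ is negligible at these times. The other times have total length at most $4\ell^2$, and there $|\langle\psi|F|u\rangle|\le8\|F\|^2$ by (7). Finally, the integral of $g$ over the pulse differs negligibly from $\tau$. Hence the exponent of $\alpha$ is $-i\tau E(F)$ to within $C\ell^2\|F\|^2$ and a negligible term. This proves (6).

We would like to keep only the linear term of $E$. The central differences of [8] do this by subtracting one phase from another, which requires negative times. With positive times we can still remove the odd terms. For $k=1,\dots,2\ell$ put

$$\theta_k=\frac{(2k-1)\pi}{2\ell},\qquad\mu_k=\frac1{4\ell\sin^2(\theta_k/2)},\qquad b_k=(-1)^{k+1}\sin\theta_k .$$

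Riesz's formula [13] states that $f'(0)=\sum_k(-1)^{k+1}\mu_kf(\theta_k)$ for every trigonometric polynomial $f$ of degree at most $\ell$. Applied to $\sin\ell\theta$ and to $\sin^j\theta$, it gives

$$\sum_k\mu_k=\ell,\qquad\sum_k\mu_kb_k=1,\qquad\sum_k\mu_kb_k^{\,j}=0\quad(j\text{ odd},\ 3\le j\le\ell).$$

A *run* consists of $2\ell$ pulses, the $k$th having perturbation $b_kF$ and area $\mu_k\tau$. It lasts $\ell\tau+4\ell^3$. Only the coupling changes sign during it, and $H_0$ is left alone.

By (5) and Cauchy's estimate, the term of order $j$ in $E(F)$ is at most $(16\|F\|)^j$. The surviving odd terms of order above $\ell$ are therefore negligible. Adding the errors (6), we find that for $\|F\|\le\ell^{-3}$ a run has negligible leakage out of $\psi$, and

$$\big\|\Psi-e^{-i\tau(\langle F\rangle+V(F))}\psi\big\|\le C\ell^{-3},\qquad V(F)=\tfrac12\sum_k\mu_k\big[E(b_kF)+E(-b_kF)\big]. \tag{8}$$

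The unknown function $V$ is even, and real for Hermitian $F$. It is holomorphic and bounded by $\ell/8$ for $\|F\|<1/16$. Its first and second derivatives, taken with respect to the operator norm, are thus at most $C\ell$ for $\|F\|\le1/32$.

In every run used below, the condition $\|F\|\le\ell^{-3}$ will hold outside a negligible part of the pointer state. Resetting the system to $\psi$ after each run would then change the joint state negligibly in trace norm. I will analyze the experiment as though this were done, so that runs with given settings are independent. This also disposes of the claim in (A) about the final state.

The first entry of the minimum in (2) is now ordinary phase estimation [14]. Use a two-state pointer in an equal superposition of $F=\pm\ell^{-3}A_i$. The even term cancels, leaving the relative phase $2\tau\ell^{-3}a_i$. Suppose that we have an estimate with $|a_i-\hat a_i|\le\rho$, and choose $\tau=\ell^3/2\rho$. A suitable spin component of the pointer then has mean

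$$\sin\big((a_i-\hat a_i)/\rho\big)+O(\ell^{-3}).$$

The sine has slope above $1/2$ on $[-1,1]$. By Hoeffding's inequality, $\ell$ runs therefore let us halve $\rho$, except with negligible probability. Going from $\rho=1$ to $\rho\le\delta$ for each observable in turn takes a total time at most $C\ell^5M/\delta$.

For the second entry the observables must be measured together. Take any $m$ of them, write $A(p)=\sum p_iA_i$, and let $F=A(P)/\tau$, which is of the form (1). Choose

$$s_0=\frac\delta{30},\qquad\tau=C_1\ell^4\Big(\frac{\Gamma\sqrt D}\delta+\frac D{\delta^2}\Big), \tag{9}$$

with $C_1$ a large constant. Prepare the pointers with momentum wave function $\varphi_s(p)\propto e^{-s^2|p|^2}$, where $s\ge s_0$ and $|\cdot|$ is the Euclidean length. Each position has standard deviation $s$, and each momentum $1/2s$.

For a standard Gaussian vector $\gamma$, the matrix Gaussian inequality [15] states that

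$$\Pr\{\|A(\gamma)\|>t\}\le2d\,e^{-t^2/2v},\qquad v=\Big\|\sum A_i^2\Big\|\le\min\{m,\Gamma^2\}. \tag{10}$$

With $t=\Gamma\sqrt{\ell D}$, this shows that $\|A(p)\|/\tau\le\ell^{-3}$ except with negligible probability.

Define a norm on $\mathbb R^m$ by $\|p\|_A=\|A(p)\|+|p|$, and let $\|\cdot\|_*$ be its dual. These norms depend only on the known observables. From (10), and from $\|p\|_A\le2\sqrt m\,|p|$, we have

$$w^2:=\mathbb E\|\gamma\|_A^2\le CmD,\qquad|e|\le2\sqrt m\,\|e\|_* . \tag{11}$$

To extend the phase in (8) to all momenta, fix a smooth odd function $f$ of compact support with $|f|\le1/32$ and $f(y)=y$ for $|y|\le1/64$. Put

$$\Theta(p)=\tau\,V\big(f(A(p)/\tau)\big).$$

The formula $f(F)=\int\hat f(t)e^{itF}dt$ bounds the first two derivatives of $F\mapsto f(F)$ in operator norm by absolute constants. Thus $\Theta$ is smooth, real and even, and

$$\nabla\Theta(0)=0,\qquad\|\nabla\Theta(p)-\nabla\Theta(q)\|_*\le\beta\|p-q\|_A,\qquad\beta=C\ell/\tau\le1 . \tag{12}$$

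By (8), the pointers end within $C\ell^{-3}$ of the state $e^{-ia\cdot p-i\Theta(p)}\varphi_s(p)$. I call a position reading of this state *ideal*. It equals $a+x$, where $x$ is the position in the state $e^{-i\Theta}\varphi_s$. The distribution of $x$ is symmetric under $x\to-x$.

If the pointers were classical, $x$ would be the sum of their initial Gaussian noise and a kick $\nabla\Theta(p)$. The kick can be much longer than the noise, but it is small in the dual norm. By (11), Gaussian noise has little overlap with any vector of small dual norm, so the two could be told apart.

For quantum pointers the noise and the kick do not commute, and have no joint distribution. The kick conditioned on a final reading is a weak value, and the spin example of [1] warns that such a value can lie outside the expected range. The classical picture nevertheless survives, with a small remainder.

*Suppose that $\Theta$ obeys (12) and that $4^\ell s^2\ge4m\beta$. Put $\lambda=s^2/\beta$. Then on a suitable probability space $x=z+e+r$, where $z$ is a centered Gaussian of covariance $s^2I$ and*

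$$\mathbb E|r|^2+\tfrac12\lambda\,\mathbb E\|e\|_*^2\le7\ell\beta w^2 . \tag{13}$$

No independence of $z,e,r$ is asserted. To prove (13), define

$$J_\lambda(y)=\min_e\big\{|y-e|^2+\lambda\|e\|_*^2\big\},\qquad X(s)=\sup_\Theta\ \mathbb E\,J_{s^2/\beta}(x)-ms^2 .$$

The supremum runs over all smooth real $\Theta$ obeying (12), even or not. Since $\varphi_s$ is real, $\mathbb E|x|^2=ms^2+\mathbb E|\nabla\Theta(p)|^2$. Taking $e=0$ and using (11) and (12), we get

$$X(s)\le m\beta^2w^2/s^2 . \tag{14}$$

This is useful only for broad pointers, so I next compare the widths $s$ and $2s$.

Translate the pointers by an independent Gaussian vector $\zeta$ of covariance $3s^2I$. This commutes with $e^{-i\Theta(P)}$, and it turns the initial density matrix into

$$\varphi_s(p)\varphi_s(p')\,e^{-3s^2|p-p'|^2/2}=\mathbb E_q\,\varphi_{2s}(p-q)\varphi_{2s}(p'-q),$$

where $q$ is Gaussian with covariance $3I/(16s^2)$. The two sides agree because both have trace one and are proportional to $\exp(-s^2|p+p'|^2/2-2s^2|p-p'|^2)$. It follows that

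$$x+\zeta\quad\text{has the same distribution as}\quad\nabla\Theta(q)+x_q . \tag{15}$$

Here, given $q$, the vector $x_q$ is the position for width $2s$ and phase $\Theta(q+p)-p\cdot\nabla\Theta(q)$. This phase again obeys (12).

For all vectors $y,\zeta,k$ we have

$$J_{2\lambda}(y+\zeta)\ge J_\lambda(y)+2\zeta\cdot y+|\zeta|^2-\|\zeta\|_A^2/\lambda,$$

$$J_{2\lambda}(y+k)\le J_{4\lambda}(y)+4\lambda\|k\|_*^2 .$$

The first follows from $\lambda\|e\|_*^2-2\zeta\cdot e\ge-\|\zeta\|_A^2/\lambda$. The second follows by trying $e+k$ in the minimum. Apply them to the two sides of (15) and take expectations. The result is

$$\mathbb EJ_\lambda(x)+3ms^2-3\beta w^2\ \le\ 4ms^2+X(2s)+\tfrac34\beta w^2 ,$$

so $X(s)\le X(2s)+4\beta w^2$. After $\ell$ doublings, (14) gives $X(2^\ell s)\le\beta w^2/4$. Therefore

$$X(s)\le5\ell\beta w^2 . \tag{16}$$

Let $e$ be the minimizer in $J_\lambda(x)$. Equation (16) says that $x-e$ is hardly longer than the Gaussian noise. The uncertainty principle will now force it to be close to such noise.

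The differential entropies of position and momentum sum to at least $m\ln(\pi e)$ [16]. The momentum is still Gaussian, so the entropy of $x$ is at least $\frac m2\ln(2\pi es^2)$. The relative entropy of $x$ with respect to the Gaussian of covariance $s^2I$ is thus at most $(\mathbb E|x|^2-ms^2)/2s^2$.

Talagrand's inequality [17] states that $x$ can be coupled to such a Gaussian $z$ with $\mathbb E|x-z|^2$ at most $2s^2$ times this relative entropy. Expanding the square gives $\mathbb E\,x\cdot z\ge ms^2$. For $r=x-e-z$ we then have

$$\mathbb E|r|^2\le\mathbb E|x-e|^2-ms^2+2\,\mathbb E\,e\cdot z\le\mathbb E|x-e|^2-ms^2+\tfrac12\lambda\,\mathbb E\|e\|_*^2+2\beta w^2 .$$

Adding $\frac12\lambda\,\mathbb E\|e\|_*^2$ to both sides and using (16) proves (13).

We cannot extract $e$ from one reading, because $a$ is unknown. In the difference of two readings, however, $a$ cancels, and a very broad pointer receives almost no kick. This suggests a *ladder* of $\ell+1$ runs with widths $s_j=2^js_0$, for $j=0,\dots,\ell$. The condition $4^\ell s_j^2\ge4m\beta$ holds for all of them when $C_0$ is large. Put $\lambda_j=s_j^2/\beta$, and from the readings $Y_j$ compute

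$$\hat e_j=\arg\min_e\big\{|Y_j-Y_{j+1}-e|^2+\lambda_j\|e\|_*^2\big\},\qquad\hat a=Y_0-\sum_{j<\ell}\hat e_j . \tag{17}$$

Each minimizer is unique by strict convexity. Each step is a penalized version of the classical removal of noise by projection onto a set of small Gaussian width, as used for example in [18].

For ideal readings, write $Y_j=a+z_j+e_j+r_j$ as in (13). Fix $j$, let $z',e',r'$ be the differences between the terms of index $j$ and $j+1$, and put $\xi_j=\hat e_j-e'$. Comparing the minimum in (17) with the value at $e'$ gives

$$|\xi_j|^2\le2(z'+r')\cdot\xi_j+\lambda_j\|e'\|_*^2-\lambda_j\|\hat e_j\|_*^2 .$$

Now use

$$2r'\cdot\xi_j\le\tfrac12|\xi_j|^2+2|r'|^2,\qquad2z'\cdot\xi_j\le2\|z'\|_A^2/\lambda_j+\lambda_j\|\hat e_j\|_*^2+\lambda_j\|e'\|_*^2 .$$

Together with (13), these give

$$\mathbb E|\xi_j|^2\le4\,\mathbb E\big(|r'|^2+\|z'\|_A^2/\lambda_j+\lambda_j\|e'\|_*^2\big)\le C\ell\beta w^2 .$$

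The kicks telescope, leaving

$$\hat a-a=z_0+r_0+e_\ell-\sum_{j<\ell}\xi_j .$$

Since $\lambda_\ell\ge4m$, (11) and (13) also give $\mathbb E|e_\ell|^2\le14\ell\beta w^2$. The triangle inequality in mean square now yields

$$\mathbb E|\hat a-a|^2\le2ms_0^2+C\ell^3\beta w^2\le m\Big(2s_0^2+\frac{C\ell^4D}\tau\Big)\le\frac{m\delta^2}{200}, \tag{18}$$

if $C_1$ is large enough. The error per observable no longer grows with the number of pointers.

Equation (18) controls only the average over the observables. To control each of them I use the evenness of $\Theta$. The ideal errors $Y_j-a$ are independent and symmetric, and $\hat a-a$ is an odd function of them. Hence $\hat a-a$ is symmetric too.

The actual readings of a ladder differ from the ideal ones by at most $C\ell^{-2}\le0.01$ in total variation. For every $i$, each of the events $\hat a_i\le a_i$ and $\hat a_i\ge a_i$ therefore has probability at least $0.49$. By (18), at least half of the indices have ideal mean square error at most $\delta^2/100$. For these, the actual error exceeds $\delta/2$ with probability at most $0.05$.

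Repeat the ladder $\ell$ times. Let $I_i$ be the interval from the $(\ell/4)$th smallest to the $(\ell/4)$th largest value of $\hat a_i$. By Hoeffding's inequality, except with negligible probability, every $I_i$ contains $a_i$, and at least half of the intervals have length at most $\delta$. Accept the midpoint of every interval this short, and start again with the remaining observables.

At most $1+\log_2M\le\ell$ rounds are needed, and we stop after that many in any case. The total duration is at most

$$\ell^2(\ell+1)(\ell\tau+4\ell^3)\le C\ell^4\tau .$$

With (9), this completes the proof of (A).

The superpositions considered in [1] are covered as well. Suppose that every level $\psi_k$ is simple and isolated by $\Delta$. Regarded as an isometry, the procedure takes $\psi_k$ to within $\sqrt\eta$ of $\psi_k$ times a record of estimates which are correct for $\psi_k$. It therefore takes $\sum c_k\psi_k$ to within $\sqrt{d\eta}$ of the corresponding sum, whose terms are orthogonal. For $\eta\ll1/d$ one obtains level $k$ with probability close to $|c_k|^2$, together with its expectation values.

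## III. Bandwidth and the Direction of Time

For (B), the apparatus may be any quantum system. The joint evolution is a finite product of arbitrary unitaries independent of $H_0$ and of factors

$$e^{-it_kH_0\otimes\Pi_k},\qquad t_k\ge0,\qquad\sum_kt_k\le T, \tag{19}$$

where the $\Pi_k$ are projectors on the apparatus. The apparatus may thus even turn $H_0$ off coherently. Intermediate readings and feedback are included by enlarging it, and the final reading can be taken to be projective.

Continuous couplings such as (1) are strong limits of these products, by the Trotter formula. The arguments below bound averaged probabilities, so they pass to such limits.

I first show that $T\ge c\sqrt M/\delta$, without using the sign of the $t_k$. This scaling is shown to be optimal in [7] within the regimes specified there. The following version of the hybrid argument [19] covers all the $M$ and $\delta$ that we need.

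Let $d$ be a power of two with $M/\delta^2\le d<2M/\delta^2$. Let the $A_i$ be distinct products of Pauli $\sigma_z$ operators, none the identity, with diagonal entries $A_i(y)=\pm1$. Put $A_0=0$, and for $i=0,\dots,M$ define

$$\psi_i=\sum_y\sqrt{\frac{1+3\delta A_i(y)}d}\;e^{\mathrm i\vartheta_y}|y\rangle,\qquad H_0=-|\psi_i\rangle\langle\psi_i| ,$$

with independent uniform phases $\vartheta_y$. All the expectation values vanish in case 0, while $a_i=3\delta$ in case $i\ge1$. The event that some estimate exceeds $\delta$ in absolute value must therefore have probabilities differing by at least $1/3$ in the two cases. So the final state vectors must be at least $1/3$ apart.

I approximate the state at time $t$ by $K(t)\psi_i$, where $K(t)$ is a linear map from the system to the system and apparatus which depends on neither $i$ nor the phases. Its matrix elements $K_{yy'}$ are vectors of the apparatus. Initially $K$ just attaches the starting state of the apparatus. Known unitaries multiply it on the left. During a factor (19) let it obey

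$$\mathrm i\dot K_{yy'}=-\delta_{yy'}\,\Pi_k\,\frac1d\sum_{y''}K_{y''y''} .$$

The generator is Hermitian in the Hilbert–Schmidt inner product, so $\sum\|K_{yy'}\|^2=d$ at all times.

The amount by which $K\psi_i$ fails to satisfy the Schrödinger equation has norm at most

$$\Big\|\frac{3\delta}d\sum_yA_i(y)K_{yy}\Big\|+\Big\|\sum_{y\ne y'}\overline{\psi_i(y)}\,\psi_i(y')K_{yy'}\Big\| .$$

The first term vanishes for $i=0$. By Bessel's inequality its squares sum over $i\ge1$ to at most $9\delta^2$. The phases in the second term are orthonormal, so its mean square is at most $(2/d)^2d\le4\delta^2/M$.

Take root mean squares over the phases and over a uniform $i\ge1$. By Duhamel's formula the true final state is within $5\delta T/\sqrt M$ of $K\psi_i$. In case 0 it is within $2\delta T/\sqrt M$ of $K\psi_0$. Orthogonality of the phases also gives $\mathbb E\|K(\psi_i-\psi_0)\|^2\le9\delta^2$. Hence $1/3\le7\delta T/\sqrt M+3\delta$, and for $\delta\le1/18$,

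$$T\ge\frac{\sqrt M}{42\,\delta}. \tag{20}$$

The remaining bound does depend on the direction of time. Put $m=\min\{M,\lfloor1/\delta\rfloor\}$. I will show that

$$T\ge c\,m/\delta . \tag{21}$$

For $m$ below any fixed constant this follows from (20), so let $m$ be large. All the terms $o(1)$ below tend to zero as $m\to\infty$, uniformly in $\delta\le1/m$ and in the apparatus.

The method is to regard the final state as a band-limited function of the Hamiltonian. This point of view is known from the Weyl calculus and from phase estimation [20], and a different Fourier method is used in [10]. The scaling (21) corresponds to that of Chen's inverse-free algorithm for state estimation [11], at dimension $m$ and error $\delta\sqrt m$.

Take the basis $|0\rangle,\dots,|m\rangle$. Let $A_i=|0\rangle\langle i|+|i\rangle\langle0|$ for $i\le m$, and let any further observables be zero. Set

$$H_0=\begin{pmatrix}0&h^{\mathsf T}\\h&2I+Z\end{pmatrix},\qquad h=50\,\delta\,\gamma,\qquad Z=\frac W{200\sqrt m}.$$

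Here $\gamma$ is a standard Gaussian vector. The matrix $W$ is an independent standard Gaussian in the space of real symmetric matrices with inner product $\mathrm{tr}\,WW'$. Since $\|W\|/\sqrt m\to\sqrt2$ in probability [21], we have with probability $1-o(1)$

$$\|Z\|\le\tfrac1{100},\qquad|h|\le100\,\delta\sqrt m=o(1).$$

On this event the gap exceeds 1, and the ground energy satisfies $|E|\le|h|$. The ground state is proportional to $(1,u)$, with

$$u=-(2+Z-E)^{-1}h,\qquad a=\frac{2u}{1+|u|^2}.$$

For large $m$ it follows that $|a+h|\le|h|/100\le\delta\sqrt m$, and that the ground state is within $o(1)$ of $|0\rangle$. A successful apparatus, if started with $|0\rangle$ instead of $\psi$, therefore achieves

$$|h+\hat a|\le2\delta\sqrt m \tag{22}$$

with averaged probability at least $2/3-o(1)$. I will show that this is impossible if $T\le10^{-7}m/\delta$.

Let $\Psi(h,Z)$ be the final state when the system starts in $|0\rangle$. It is an entire function of $(h,Z)$. For Hermitian $B,B'$ and $t\ge0$ we have $\|e^{-it(B+iB')}\|\le e^{t\lambda_{\max}(B')}$. Because every $t_k$ in (19) is nonnegative, it follows that

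$$\|\Psi(h+ih',Z+iZ')\|\le\exp\sup_{(b,S)\in\mathcal K}\big(b\cdot h'+\mathrm{tr}\,SZ'\big),$$

where $\mathcal K$ is the compact convex set of real pairs

$$\mathcal K=\Big\{(2v,R):\ \begin{pmatrix}\rho&v^{\mathsf T}\\v&R\end{pmatrix}\ge0\ \text{ and }\ \rho+\mathrm{tr}\,R\le T\ \text{ for some }\rho\Big\}.$$

Let $\omega(h,Z)$ be the square root of the Gaussian probability density. Under the squared modulus of its Fourier transform, $b$ is distributed as $\gamma/(100\delta)$ and $S$ as $100\sqrt m\,W$. Cut this transform off outside the convex set

$$\mathcal B=\{|b|\le\sqrt m/(50\delta),\ \|S\|\le200m\}.$$

The resulting function $\omega_1$ differs from $\omega$ by $o(1)$ in $L^2$. Since $\|\Psi\|=1$ at real arguments, $\omega_1\Psi$ likewise differs from $\omega\Psi$ by $o(1)$.

The Paley–Wiener–Schwartz theorem [22] states that an entire function bounded by a constant times $\exp\sup_{k\in\mathcal C}k\cdot\mathrm{Im}\,x$, with $\mathcal C$ compact and convex, contains only the waves $e^{-ik\cdot x}$ with $k\in\mathcal C$. Applied to each component, it shows that the frequencies $(b,S)$ of $\omega_1\Psi$ lie in $\mathcal K+\mathcal B$.

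Now fix $S$, and ask which $b$ can accompany it. Whenever $(b,S)$ is the sum of $(2v,R)\in\mathcal K$ and a point of $\mathcal B$,

$$0\le R\le S+200m\,I,\qquad\mathrm{tr}(S+200m\,I)\le T+400m^2 .$$

Thus $S+200mI$ has $n=\lceil m/2\rceil$ eigenvalues which are at most $\Lambda=2T/m+800m$. Let $P_S$ project onto corresponding eigenvectors. This projector depends only on $S$.

For a unit vector $y$ in its range, positivity gives $(y\cdot v)^2\le\rho\,y^{\mathsf T}Ry\le T\Lambda$. Using $T\le10^{-7}m/\delta$ and $m\le1/\delta$, we find

$$|P_Sb|\le2\sqrt{T\Lambda}+\frac{\sqrt m}{50\delta}\le\frac{\sqrt m}{25\delta}. \tag{23}$$

The averaged probability of (22) is the squared norm of $\omega\Psi$ after projection onto that event. The projection involves only $h$ and the reading $\hat a$, so it commutes with the Fourier transform in $Z$. We may therefore bound it separately for each $S$ and each reading.

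Within the range of $P_S$, (22) confines $h$ to a ball of radius $R_1=2\delta\sqrt m$, while (23) confines the conjugate variable to a ball of radius $R_2=\sqrt m/(25\delta)$. In $n$ dimensions, the product of the two projectors has squared Hilbert–Schmidt norm

$$\frac{\mathrm{vol}(B_{R_1})\,\mathrm{vol}(B_{R_2})}{(2\pi)^n}\le\Big(\frac{eR_1R_2}n\Big)^n\le\Big(\frac{4e}{25}\Big)^n\le2^{-n}.$$

This bounds its squared operator norm, which is unchanged by adjoining the other coordinates. The probability of (22) is thus at most $(2^{-n/2}+o(1))^2$, a contradiction.

This proves (21). Choosing whichever of the two families gives the larger bound, we obtain (3) from (20) and (21).

## IV. Conclusions

There are three main points.

1) Up to logarithms, the least duration of a joint measurement of $M$ expectation values in an isolated eigenstate is $\Delta^{-1}\min\{M/\delta,\sqrt M/\delta+1/\delta^2\}$. In the worst case, measuring together saves nothing until $M\sim1/\delta$. Further observables then come free until $M\sim1/\delta^2$, after which the time grows as $\sqrt M$.

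2) The coupling of [1] is enough to reach this limit. The kicks which the pointers give one another can be subtracted by comparing pointers of different widths, without knowing the Hamiltonian. For $M\ge1/\delta^2$ this matches the time of [7] with neither reversal nor control of $H_0$, and for any isolated level. For smaller $M$ reversal does help, and its largest gain in worst-case time is a factor of order $\delta^{-1/2}$, at $M\sim1/\delta$.

3) The resource counted here is the duration. The convex minimizations (17) involve $d\times d$ matrices, and I make no claim that they are cheap for a large system. I have not optimized the logarithms in (2), and whether the factors of $\ln d$ can be removed remains open.
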